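\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Av}{Av}
\allowdisplaybreaks[1]

\begin{document}

\title[Elliptic Apostol-Dedekind sums as Poincar\'e series]
{The elliptic Apostol-Dedekind sums are Poincar\'e series:
a short proof that they generate odd Dedekind symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukuhara proved that his elliptic Apostol-Dedekind sums obey an explicit
reciprocity law and generate all odd Dedekind symbols with Laurent polynomial
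reciprocity laws. We give a short proof of both statements from textbook facts.
The reciprocity law is the residue theorem for a single elliptic function.
The generation theorem comes from the observation that each sum is a
Poincar\'e series, whose inner product with a cusp form is a sine series in
$q/p$. We use no earlier reciprocity law, no Hecke operators, no periods or
$L$-values, and no Eichler-Shimura isomorphism.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sect1}

An {\em odd Dedekind symbol} is a function $D$ from
$V:=\{(p,q)\in\ZZ^+\times\ZZ\mid\gcd(p,q)=1\}$ to $\CC$ such that
\begin{equation}\label{eq:symbol}
  D(p,q+p)=D(p,q),\qquad D(p,-q)=-D(p,q).
\end{equation}
Its {\em reciprocity function} is
$$R(p,q):=D(p,q)-D(q,-p)=D(p,q)+D(q,p),$$
defined on $U:=\{(p,q)\in V\mid q>0\}$. Because $D(p+q,p)=-D(p+q,q)$, we have
\begin{equation}\label{eq:three}
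  R(p+q,q)+R(p,p+q)=R(p,q).
\end{equation}

We fix a positive integer $n$ and write
$$w:=2n,\qquad k:=w+2,\qquad \Gamma:=SL_2(\ZZ),\qquad \be(z):=e^{2\pi iz}.$$
Let $M_k$ and $S_k$ be the spaces of modular forms and of cusp forms of weight
$k$ on $\Gamma$. Their dimensions are $d_w+1$ and $d_w$, where $d_w=[k/12]-1$
if $12\mid w$ and $d_w=[k/12]$ otherwise. With $B_j$ the Bernoulli numbers, put
$$g_w(p,q):=-\frac1{pq}\Bigg\{\sum_{j=0}^{n+1}
  \frac{w!\,B_{2j}B_{k-2j}}{2(2j)!(k-2j)!}p^{2j}q^{k-2j}
  +\frac{B_k}{2k}\Bigg\}.$$
We need the following complex vector spaces, the last three of which are those
of \cite{FU2}:
\begin{align*}
 \mathcal P_w&:=\{\text{homogeneous polynomials of degree $w$ in $p$, $q$}\},\\
 \mathcal O_w&:=\{g\in\mathcal P_w\mid g(p,q)=g(q,p)=-g(p,-q)\},\\
 \mathcal V_w^-&:=\{g\in\mathcal O_w\mid
    \text{$g$ satisfies \eqref{eq:three}}\},\\
 \mathcal W_w^-&:=\mathcal V_w^-\oplus\CC g_w,\\
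 \mathcal D_w^-&:=\{\text{odd Dedekind symbols with reciprocity function in
    $\mathcal W_w^-$}\}.
\end{align*}

For $\tau$ in the upper half-plane $\HH$, let $\zeta(z;\tau)$ be the Weierstrass
zeta function of the lattice $L:=\ZZ\tau+\ZZ$. The Eisenstein series are
normalized by
\begin{equation}\label{eq:eis}
  E_{2j}(\tau):=-\frac{(2\pi i)^{2j}B_{2j}}{(2j)!}
   +\frac{2(2\pi i)^{2j}}{(2j-1)!}\sum_{l,m\ge1}m^{2j-1}\be(lm\tau)
   \qquad(j\ge1),
\end{equation}
so that $E_{2j}(\tau)=\sum_{0\ne\gamma\in L}\gamma^{-2j}$ when $j\ge2$.

\begin{defn}[Fukuhara \cite{FU2}]\label{defn}
The {\em elliptic Apostol-Dedekind sum} attached to $(p,q)\in V$ is
\begin{align*}
  D_w^-(p,q;\tau):={}&\frac{1}{(2\pi i)^2p\,w!}
    \sum_{\substack{\lambda,\mu=0\\ (\lambda,\mu)\ne(0,0)}}^{p-1}
    \zeta^{(w)}\Big(\frac{\lambda+\mu\tau}{p};\tau\Big)\\
  &\times\Big[\zeta\Big(\frac{q(\lambda+\mu\tau)}{p};\tau\Big)
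    -E_2(\tau)\frac{q(\lambda+\mu\tau)}{p}+2\pi i\frac{q\mu}{p}\Big].
\end{align*}
It is accompanied by the Laurent polynomial
\begin{align*}
  R_w^-(p,q;\tau):={}&\frac{1}{(2\pi i)^2pq}\Bigg[E_k(\tau)(p^k+q^k+w+1)
    -\sum_{j=1}^nE_{2j}(\tau)E_{k-2j}(\tau)p^{2j}q^{k-2j}\Bigg]\\
  &-\frac1{4\pi in}\frac{\partial E_w(\tau)}{\partial\tau}(p^{w-1}q+pq^{w-1}).
\end{align*}
\end{defn}

Our aim is a simple proof of the two theorems below. The second is the main
theorem of \cite{FU2}, and it depends on the first.

\begin{thm}[Fukuhara \cite{FU2}]\label{thm1}
For each $\tau\in\HH$, the sum $D_w^-(p,q;\tau)$ is an odd Dedekind symbol, and
$$D_w^-(p,q;\tau)+D_w^-(q,p;\tau)=R_w^-(p,q;\tau)\qquad((p,q)\in U).$$
\end{thm}

\begin{thm}[Fukuhara \cite{FU2}]\label{thm2}
For suitable $\tau_0,\ldots,\tau_{d_w}\in\HH$, the symbols $D_w^-(p,q;\tau_j)$
$(0\le j\le d_w)$ are a basis of $\mathcal D_w^-$. More precisely, they are a
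basis if and only if no nonzero element of $M_k$ vanishes at all the $\tau_j$.
\end{thm}

In \cite{FU2}, Theorem \ref{thm1} is extracted from the reciprocity law of
Machide \cite{MA1}, or from that of Sczech \cite{SC}. For Theorem \ref{thm2},
the function $R_w^-$ is expanded in Hecke eigenforms. That step uses Rankin's
identity \cite{RA,KZ}, including its case involving $E_2$, the nonvanishing of
an extreme period of each eigenform, Zagier's formulas \cite{ZA} for the
Eisenstein series, and the Eichler-Shimura isomorphism in the form given in
\cite{FU1}.

We work with the sums themselves instead of their reciprocity function, and we
prove the following statement first. An equivalent one appears in
\cite[Remark 6.1]{FU2} as a by-product of the eigenform expansion.

\begin{thm}\label{thm3}
The functions $\tau\mapsto D_w^-(p,q;\tau)$, $(p,q)\in V$, span $M_k$.
\end{thm}

The reason is that Definition \ref{defn} becomes a Poincar\'e series as soon as
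$\zeta^{(w)}$ is written as a lattice sum. Its Petersson product with a cusp
form $f$ is $p^w$ times a continuous sine series evaluated at $q/p$. If $f$ is
orthogonal to all the sums, this series vanishes at every rational number, and a
look at its coefficients gives $f=0$. In this way the density of the rationals
takes over the role of the Eichler-Shimura theorem.

Once Theorem \ref{thm1} is known, Theorem \ref{thm3} amounts to the classical
fact that products of at most two Eisenstein series span $M_k$. Bachmann and van
Ittersum \cite{BI} recently proved that fact algebraically, which gives another
route to Theorem \ref{thm2}. They realize the Hecke operator $T_2$ by
$2$-isogenies, determine the Eisenstein series modulo $2$, and finish with an
argument modulo $4$. Their proof also covers formal Eisenstein series, and ours
does not. For the present purpose, however, one unfolding and one inequality
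replace all of these steps.

Our tools have a long history. Residue proofs of reciprocity laws go back to
Rademacher (see \cite{RG}). For elliptic analogues see \cite{EG,FY,SH}, and see
\cite[\S1.2]{IS} for a residue proof of laws of Machide's type. Our integrand is
chosen so that no auxiliary parameters have to be introduced and then removed by
a limit. Unfolding is the method of Petersson and Rankin, and it also underlies
Rankin's identity. It is applied to products of Eisenstein series of higher
level in \cite{BG} and, without eigenforms, in \cite{KR}. Ni \cite{NI} obtains
spanning sets of $S_k$ by taking traces from higher level. What we add is the
choice of integrand in Section \ref{sect3} and the direct argument for Theorem
\ref{thm3} in Section \ref{sect4}.

\section{Weierstrass functions and odd Dedekind symbols}\label{sect2}

We often omit $\tau$ from the notation. A prime means $\partial/\partial z$, and
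$[z^m]F$ is the coefficient of $z^m$ in the Laurent expansion of $F$ at $0$.

Put $Z(z):=\zeta(z)-E_2z$. This odd function has the following classical
properties (see \cite[Chapters XX and XXI]{WW}):
\begin{gather}
  Z(z)=\frac1z-\sum_{j\ge1}E_{2j}z^{2j-1}\qquad(\text{$z$ near $0$}),
    \label{eq:laurent}\\
  Z(z+1)=Z(z),\qquad Z(z+\tau)=Z(z)-2\pi i,\label{eq:quasi}\\
  Z(t)=\pi\cot\pi t+4\pi\sum_{l,m\ge1}\sin(2\pi mt)\,\be(lm\tau)
    \qquad(t\in\RR\setminus\ZZ).\label{eq:fourier}
\end{gather}
Moreover $Z=\theta'/\theta$, where
$\theta(z)=\sum_{m\in\ZZ+1/2}\be(m^2\tau/2+m(z+1/2))$ is the odd Jacobi theta
function. Termwise differentiation gives
$\theta''=4\pi i\,\partial\theta/\partial\tau$, and hence
$(Z'+Z^2)'=4\pi i\,\partial Z/\partial\tau$. The coefficient of $z^{w-1}$ in
this equation is van der Pol's identity \cite{PO}:
\begin{equation}\label{eq:heat}
  [z^w]Z^2=(w+1)E_k-\frac{2\pi i}{n}\frac{\partial E_w}{\partial\tau}.
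\end{equation}

Next consider the two functions
$$A(z;\tau):=Z(z;\tau)+2\pi i\frac{\Im z}{\Im\tau},\qquad
  \psi(z;\tau):=\frac{\zeta^{(w)}(z;\tau)}{w!}
  =\sum_{\gamma\in L}\frac1{(z+\gamma)^{w+1}}$$
on $\CC\setminus L$. We set $A(z;\tau):=0$ for $z\in L$. The function $A$ is the
familiar Eisenstein-Kronecker series of weight one. Both functions are odd and
$L$-periodic, the first by \eqref{eq:quasi}. A periodic $\RR$-linear function is
zero, so $A$ is the only $L$-periodic function on $\CC\setminus L$ which differs
from $\zeta$ by an $\RR$-linear function. It therefore inherits the homogeneity
of $\zeta$ under scaling of the lattice:
\begin{equation}\label{eq:weight}
  A((c\tau+d)z;\tau)=(c\tau+d)^{-1}A(z;\sigma\tau)\qquad
  \Big(\sigma=\begin{pmatrix}*&*\\c&d\end{pmatrix}\in\Gamma\Big).
\end{equation}
If $T_p$ is the set of nonzero elements of $p^{-1}L/L$, Definition \ref{defn}
reads
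\begin{equation}\label{eq:sum}
  (2\pi i)^2p\,D_w^-(p,q)=\sum_{\alpha\in T_p}\psi(\alpha)A(q\alpha).
\end{equation}

We also recall how the Euclidean algorithm recovers a symbol from its
reciprocity function.

\begin{lem}\label{lem:euclid}
Let $D$ be an odd Dedekind symbol with reciprocity function $R$. Then $D(p,q)$
is a finite alternating sum of values of $R$, taken at points of $U$ which
depend only on $(p,q)$.
\end{lem}

\begin{proof}
By \eqref{eq:symbol}, $D(1,q)=D(1,0)=0$. If $p>1$, let $q_0\equiv q\pmod p$ with
$0<q_0<p$. Then $D(p,q)=R(p,q_0)-D(q_0,p)$, and we use induction on $p$.
\end{proof}

Finally, a Laurent polynomial which vanishes on $U$ is zero, since for each
$p\in\ZZ^+$ it vanishes at infinitely many $q$. We refer to this as the
{\em density of $U$}.

\section{A proof of Theorem \ref{thm1}}\label{sect3}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $A$ is odd and periodic, \eqref{eq:symbol} is clear from \eqref{eq:sum}.
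For $(p,q)\in U$ put
$$h(z):=q\zeta(pz)-p\zeta(qz)=qZ(pz)-pZ(qz)=qA(pz)-pA(qz).$$
The three expressions agree when $pz,qz\notin L$, because the $\RR$-linear terms
cancel. The first is meromorphic and the last is periodic, so $h$ is elliptic.
We add up the residues of the elliptic function $\psi h^2$ on $\CC/L$. Its poles
lie in the union of $T_p$, $T_q$ and $\{0\}$, and these sets are disjoint.

For $\alpha\in T_p$ we have
$$h(\alpha+t)=qA(pt)-pA(q\alpha+qt)=\frac{q}{pt}-pA(q\alpha)+O(|t|).$$
The residue at $\alpha$ is thus
$(q/p)^2\psi'(\alpha)-2q\psi(\alpha)A(q\alpha)$. Also
$$\sum_{\alpha\in T_p}\psi'(\alpha)
  =-(w+1)\sum_{z\in p^{-1}L\setminus L}z^{-k}=(w+1)(1-p^k)E_k.$$
By \eqref{eq:sum}, the points of $T_p$ together contribute
$$(w+1)\Big(\frac{q^2}{p^2}-p^wq^2\Big)E_k-2(2\pi i)^2pq\,D_w^-(p,q).$$
Interchanging $p$ and $q$ leaves $h^2$ unchanged and gives the contribution of
$T_q$. At the origin $\psi(z)=z^{-w-1}-(w+1)E_kz+O(z^3)$ and
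$h(z)^2=(q/p-p/q)^2z^{-2}+O(1)$, so the residue there is
$$[z^w]h^2-(w+1)\Big(\frac qp-\frac pq\Big)^2E_k.$$
The three contributions add up to zero. Hence
\begin{equation}\label{eq:res}
\begin{split}
  2(2\pi i)^2pq\,&\big[D_w^-(p,q)+D_w^-(q,p)\big]\\
  &=[z^w]h^2+(w+1)(2-p^wq^2-p^2q^w)E_k.
\end{split}
\end{equation}

Now expand $h^2=q^2Z(pz)^2+p^2Z(qz)^2-2pqZ(pz)Z(qz)$. By \eqref{eq:heat}, the
right side of \eqref{eq:res} equals
$$2(w+1)E_k-2pq\,[z^w]\big(Z(pz)Z(qz)\big)
  -\frac{2\pi i}{n}\frac{\partial E_w}{\partial\tau}(p^wq^2+p^2q^w).$$
This is $2(2\pi i)^2pq\,R_w^-(p,q)$, because \eqref{eq:laurent} gives
\[
 pq\,[z^w]\big(Z(pz)Z(qz)\big)
 =\sum_{j=1}^nE_{2j}E_{k-2j}p^{2j}q^{k-2j}-E_k(p^k+q^k).\qedhere
\]
\end{proof}

\section{Poincar\'e series and a proof of Theorem \ref{thm3}}\label{sect4}

Write $\tau=u+iv$, and let
$$(f,F):=\int_{\Gamma\backslash\HH}f(\tau)\overline{F(\tau)}\,v^{w}\,du\,dv$$
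be the Petersson product in weight $k$. We use the following standard facts (see
\cite{IW}). The decomposition $M_k=\CC E_k\oplus S_k$ holds, and $(f,E_k)=0$ for
$f\in S_k$. A cusp form $f=\sum_{m\ge1}a_m\be(m\tau)$ satisfies Hecke's bounds
$f(\tau)=O(v^{-k/2})$ and $a_m=O(m^{k/2})$. If $S_k\ne0$, then $k\ge12$, that
is, $n\ge5$.

\begin{prop}\label{prop}
Let $f=\sum_{m\ge1}a_m\be(m\tau)$ be a nonzero element of $S_k$, and put
$$b_m:=\sum_{l\ge1}\frac{a_{lm}}{(lm)^{w+1}},\qquad
  \Phi_f(x):=\sum_{m,r\ge1}\frac{b_m}{r^{w+1}}\sin(2\pi mrx)\qquad(x\in\RR).$$
These series converge absolutely and uniformly, and for $(p,q)\in V$
\begin{equation}\label{eq:pair}
  \big(f,D_w^-(p,q;\,\cdot\,)\big)
  =-\frac{w!\,p^w}{2\pi^2(4\pi)^w}\,\Phi_f\Big(\frac qp\Big).
\end{equation}
\end{prop}

\begin{proof}
Convergence follows from $a_m/m^{w+1}=O(m^{-n})$. Put $x=q/p$ and insert the
lattice sum for $\psi$ in \eqref{eq:sum}. As $A$ vanishes on $L$, we get
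$$D_w^-(p,q;\tau)=\frac{p^w}{(2\pi i)^2}
  \sum_{0\ne\gamma\in L}\frac{A(x\gamma;\tau)}{\gamma^{w+1}}.$$
The numerators take finitely many values, so this series converges absolutely.
Each $\gamma$ is uniquely $r(c\tau+d)$ with $r\ge1$ and $\gcd(c,d)=1$. The pairs
$\pm(c,d)$ index the cosets in $\Gamma_\infty\backslash\Gamma$, where
$\Gamma_\infty$ is the subgroup of upper triangular matrices. So
\eqref{eq:weight} turns the series into the Poincar\'e series
\begin{equation}\label{eq:poincare}
  D_w^-(p,q;\tau)=-\frac{p^w}{2\pi^2}
  \sum_{\sigma\in\Gamma_\infty\backslash\Gamma}
  \frac{\phi(\sigma\tau)}{(c\tau+d)^{k}},\qquad
  \phi(\tau):=\sum_{r\ge1}\frac{A(rx;\tau)}{r^{w+1}}.
\end{equation}
By \eqref{eq:fourier},
\begin{equation}\label{eq:seed}
  \phi(\tau)=\pi\sum_{r\ge1,\ p\nmid r}\frac{\cot\pi rx}{r^{w+1}}
   +4\pi\sum_{l,m,r\ge1}\frac{\sin(2\pi mrx)}{r^{w+1}}\,\be(lm\tau).
\end{equation}
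In particular $\phi(\tau)=O(1+\sum_{j\ge1}je^{-2\pi jv})=O(1+v^{-2})$. Thus
$f\bar\phi\,v^w$ is $O(v^{k/2-4})$ as $v\to0$, and it decays exponentially as
$v\to\infty$. It is therefore absolutely integrable on the strip $0\le u\le1$,
and we may unfold. The product of $f$ with the sum over $\sigma$ in
\eqref{eq:poincare} is
\begin{align*}
  \int_0^\infty\!\!\int_0^1f\bar\phi\,v^w\,du\,dv
  &=4\pi\sum_{l,m,r\ge1}a_{lm}\frac{\sin(2\pi mrx)}{r^{w+1}}
    \int_0^\infty e^{-4\pi lmv}v^w\,dv\\
  &=\frac{w!}{(4\pi)^w}\,\Phi_f(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $N$ be the span of the functions $D_w^-(p,q;\,\cdot\,)$. By Theorem
\ref{thm1} and Lemma \ref{lem:euclid}, it is also the span of the functions
$R_w^-(p,q;\,\cdot\,)$ with $(p,q)\in U$. The Laurent expansion of $\zeta$, and
hence that of $h$, does not involve $E_2$. So \eqref{eq:res} shows that
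\begin{equation}\label{eq:incl}
  N\subset\CC E_k+\sum_{j=2}^{n-1}\CC E_{2j}E_{k-2j}\subset M_k.
\end{equation}
By the density of $U$, the space $N$ contains each coefficient of the Laurent
polynomial $R_w^-$. The coefficient of $1/(pq)$ gives $E_k\in N$, so that
$N=\CC E_k\oplus(N\cap S_k)$.

Suppose that $N\ne M_k$. Then some nonzero $f=\sum a_m\be(m\tau)\in S_k$ is
orthogonal to $N\cap S_k$, and hence to $N$. By \eqref{eq:pair}, the continuous
function $\Phi_f$ vanishes at every rational number, so $\Phi_f=0$. It follows
that all $b_m$ vanish. Indeed, if $m$ were the least index with $b_m\ne0$, the
Fourier coefficient of $\sin(2\pi mx)$ in $\Phi_f$ would be $b_m$.

Now let $C:=\sup_m|a_m|m^{-k/2}$, so that $0<C<\infty$. From $b_m=0$ we obtain
$$\frac{|a_m|}{m^{k/2}}\le\sum_{l\ge2}\frac{|a_{lm}|}{m^{k/2}\,l^{w+1}}
  \le C\sum_{l\ge2}\frac1{l^{n}}\le\frac C2$$
for every $m$. Hence $C\le C/2$, a contradiction.
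\end{proof}

\begin{rem}
The constant term in \eqref{eq:seed} is, up to a factor, Apostol's cotangent
series \cite{AP} for his generalized Dedekind sum. Elliptic analogues of such
series are studied by Machide \cite{MA2}. The last inequality of the proof
stands in for the nonvanishing of $L(f,k-1)$ for eigenforms $f$.
\end{rem}

\section{A proof of Theorem \ref{thm2}}\label{sect5}

It remains to check that the sums lie in $\mathcal D_w^-$ and to bound the
dimension of that space. The next lemma is well known. We prove it by a count of
the kind usual for period polynomials (compare \cite[Chapter V]{LA}), in order
to show that only linear algebra is needed.

\begin{lem}\label{lem:dim}
We have $\dim\mathcal V_w^-=d_w$.
\end{lem}

\begin{proof}
Let $G$ be the group of the six linear substitutions which permute $p$, $q$ and
$-p-q$, and let $\Av:\mathcal P_w\to\mathcal P_w^G$ be the average over $G$. By
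the theorem on symmetric polynomials, $\mathcal P_w^G$ has the basis
$(p^2+pq+q^2)^a(pq(p+q))^b$ with $2a+3b=w$. Its dimension is thus $[w/6]+1$,
while $\dim\mathcal O_w=[(w+2)/4]$. For $g\in\mathcal O_w$ we have
$$3\Av g=g(p,q)-g(p+q,q)-g(p,p+q),$$
so $\mathcal V_w^-$ is the kernel of $\Av$ on $\mathcal O_w$.

We claim that $\Av(\mathcal O_w)=\mathcal P_w^G$. If not, there is a nonzero
$G$-invariant linear form $\ell$ on $\mathcal P_w$ which vanishes on
$\mathcal O_w$. Being invariant under $p\leftrightarrow q$, it kills every
monomial with odd exponents. So it is invariant under $(p,q)\mapsto(-p,q)$. It
is also invariant under $(p,q)\mapsto(-p-q,q)$, which belongs to $G$, and
therefore under $(p,q)\mapsto(p+q,q)$. Hence $\ell$ kills
$((p+q)^j-p^j)q^{w-j}$ for $1\le j\le w$. These polynomials have degrees
$0,\ldots,w-1$ in $p$, so they span the multiples of $q$ in $\mathcal P_w$.
Finally $\ell(p^w)=\ell(q^w)=0$. Thus $\ell=0$, which proves the claim.

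Consequently $\dim\mathcal V_w^-=[(w+2)/4]-[w/6]-1$. Both this number and $d_w$
take the values $0,0,0,0,1,0$ at $w=2,4,\ldots,12$, and both increase by $1$
when $w$ increases by $12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1} and the density of $U$, the Laurent polynomial
$R_w^-(p,q;\tau)$ satisfies \eqref{eq:three} identically. By its definition,
$$R_w^-(p,q;\tau)\in\frac{E_k(\tau)}{(2\pi i)^2}\cdot\frac{p^k+q^k+w+1}{pq}
  +\mathcal O_w.$$
Both properties persist as $\tau\to i\infty$. By \eqref{eq:eis}, in this limit
$\partial E_w/\partial\tau\to0$ and $E_{2j}\to-(2\pi i)^{2j}B_{2j}/(2j)!$, which
gives $R_w^-(p,q;i\infty)=2(2\pi i)^wg_w(p,q)/w!$. Since $E_k(i\infty)\ne0$, we
obtain
$$R_w^-(p,q;\tau)-\frac{E_k(\tau)}{E_k(i\infty)}\cdot
  \frac{2(2\pi i)^w}{w!}\,g_w(p,q)\in\mathcal V_w^-.$$
Hence the symbol $D_w^-(p,q;\tau)$ lies in $\mathcal D_w^-$ for every $\tau$.
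Lemmas \ref{lem:euclid} and \ref{lem:dim} show that
$$\dim\mathcal D_w^-\le\dim\mathcal W_w^-=d_w+1,$$
so $d_w+1$ of these symbols are a basis as soon as they are linearly
independent.

By Theorem \ref{thm3}, a relation $\sum_jc_jD_w^-(p,q;\tau_j)=0$ holds for all
$(p,q)\in V$ if and only if $\sum_jc_jF(\tau_j)=0$ for all $F\in M_k$. So the
symbols are independent exactly when the map
$$M_k\to\CC^{d_w+1},\qquad F\mapsto(F(\tau_0),\ldots,F(\tau_{d_w}))$$
is surjective, or equivalently injective. This is the stated criterion. To
satisfy it, choose the points one at a time, taking $\tau_j$ outside the zeros
of some nonzero form which vanishes at the earlier points. Each choice lowers
the dimension of the space of such forms by one.
\end{proof}

\section{An application to products of Eisenstein series}\label{sect6}

The classical spanning theorem mentioned in the introduction (see
\cite{RA,KZ,BI}) has not been used above. It comes out of the proof at no extra
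cost.

\begin{cor}
For even $k\ge4$, the space $M_k$ is spanned by $E_k$ and the products
$E_{a}E_{k-a}$ with $a$ even and $4\le a\le k-4$.
\end{cor}

\begin{proof}
By Theorem \ref{thm3}, both inclusions in \eqref{eq:incl} are equalities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} T. M. Apostol, {\em Theorems on generalized Dedekind sums},
Pacific J. Math. {\bf 2} (1952), 1--9.

\bibitem{BI} H. Bachmann and J.-W. M. van Ittersum, {\em An elementary proof
that the space of modular forms is spanned by products of at most two Eisenstein
series}, arXiv:2611.36045.

\bibitem{BG} L. A. Borisov and P. E. Gunnells, {\em Toric modular forms of
higher weight}, J. Reine Angew. Math. {\bf 560} (2003), 43--64.

\bibitem{EG} S. Egami, {\em An elliptic analogue of the multiple Dedekind sums},
Compositio Math. {\bf 99} (1995), 99--103.

\bibitem{FU1} S. Fukuhara, {\em Modular forms, generalized Dedekind symbols and
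period polynomials}, Math. Ann. {\bf 310} (1998), 83--101.

\bibitem{FU2} S. Fukuhara, {\em The elliptic Apostol-Dedekind sums generate odd
Dedekind symbols with Laurent polynomial reciprocity laws}, arXiv:0907.4058.

\bibitem{FY} S. Fukuhara and N. Yui, {\em Elliptic Apostol sums and their
reciprocity laws}, Trans. Amer. Math. Soc. {\bf 356} (2004), 4237--4254.

\bibitem{IS} B. Isaacson, {\em Multiple Dedekind-Rademacher sums and Dedekind
cotangent sums as the two cusps of one law for Kronecker's theta function},
arXiv:2612.36235.

\bibitem{IW} H. Iwaniec, {\em Topics in classical automorphic forms},
Grad. Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem{KR} K. Khuri-Makdisi and W. Raji, {\em Periods of modular forms and
identities between Eisenstein series}, Math. Ann. {\bf 367} (2017), 165--183.

\bibitem{KZ} W. Kohnen and D. Zagier, {\em Modular forms with rational periods},
in: Modular forms (R. A. Rankin, ed.), Ellis Horwood, 1984, 197--249.

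\bibitem{LA} S. Lang, {\em Introduction to modular forms}, Springer, 1976.

\bibitem{MA1} T. Machide, {\em An elliptic analogue of generalized
Dedekind-Rademacher sums}, J. Number Theory {\bf 128} (2008), 1060--1073.

\bibitem{MA2} T. Machide, {\em An elliptic analogue of generalized cotangent
Dirichlet series and its transformation formulae at some integer arguments},
arXiv:1107.4933.

\bibitem{NI} T. Ni, {\em Rational spanning sets of level-one cusp forms from
Eisenstein series at prime levels}, arXiv:2608.04241.

\bibitem{PO} B. van der Pol, {\em On a non-linear partial differential equation
satisfied by the logarithm of the Jacobian theta-functions, with arithmetical
applications I, II}, Indag. Math. {\bf 13} (1951), 261--284.

\bibitem{RG} H. Rademacher and E. Grosswald, {\em Dedekind sums},
Carus Math. Monographs 16, Math. Assoc. America, 1972.

\bibitem{RA} R. A. Rankin, {\em The scalar product of modular forms},
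Proc. London Math. Soc. (3) {\bf 2} (1952), 198--217.

\bibitem{SC} R. Sczech, {\em Dedekindsummen mit elliptischen Funktionen},
Invent. Math. {\bf 76} (1984), 523--551.

\bibitem{SH} G. Shibukawa, {\em An elliptic analogue of Fukuhara's trigonometric
identities}, arXiv:1904.06936.

\bibitem{WW} E. T. Whittaker and G. N. Watson, {\em A course of modern
analysis}, 4th ed., Cambridge Univ. Press, 1927.

\bibitem{ZA} D. Zagier, {\em Periods of modular forms and Jacobi theta
functions}, Invent. Math. {\bf 104} (1991), 449--465.

\end{thebibliography}

\end{document}
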